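\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\rn{\mathbb R^n}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\oA{\overline A}

\begin{document}

\title[The limit as $s\to0^+$ for arbitrary Young functions]{On the limit as $s\to 0^+$ of fractional Orlicz-Sobolev spaces built upon arbitrary Young functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Young functions for which the Maz'ya-Shaposhnikova formula holds in fractional Orlicz-Sobolev spaces. They are those satisfying the $\Delta_2$-condition near zero. For every other Young function the limit fails to exist for some smooth function. With no assumption on the Young function, the formula is proved for all functions of one sign, and for sign-changing functions under a sharp integrability condition. The optimal constant in the corresponding asymptotic bound for Luxemburg seminorms is shown to be either $1$ or $2$.
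\end{abstract}

\maketitle

\section{Introduction and main results}

The Gagliardo-Slobodeckij seminorm of order $s\in(0,1)$ degenerates at both ends of the range of $s$, and a renormalization is needed to extract a limit from it. As $s\to1^-$ one obtains the $L^p$ norm of the gradient, by a theorem of Bourgain, Brezis and Mironescu \cite{BBM}. As $s\to0^+$ one obtains the $L^p$ norm of the function itself, by a theorem of Maz'ya and Shaposhnikova \cite{MS}.

We are concerned with the second limit in the fractional Orlicz-Sobolev spaces of \cite{FS1}. Let $n\in\N$ and let $A$ be a Young function, that is, a convex function $A:[0,\infty)\to[0,\infty)$ with $A(0)=0$ which does not vanish identically. For a measurable function $u:\rn\to\R$ and $s\in(0,1)$, set
$$
J_s(u)=\int_{\rn}\int_{\rn}A\left(\frac{|u(x)-u(y)|}{|x-y|^s}\right)\frac{dx\,dy}{|x-y|^n}.
$$
We say that $u$ \emph{decays} if $|\{|u|>t\}|<\infty$ for all $t>0$, and we write $V^{s,A}_d(\rn)$ for the set of decaying functions with $J_s(u)<\infty$. The formula in question reads
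\begin{equation}\label{MS}
\lim_{s\to0^+}sJ_s(u)=2\sigma_n\int_{\rn}\oA(|u|)\,dx,
\qquad\text{where}\quad \oA(t)=\int_0^t\frac{A(\tau)}\tau\,d\tau,
\end{equation}
and $\sigma_n$ is the surface measure of the unit sphere of $\rn$. Both sides may be infinite.\footnote{If $\omega_n$ is the volume of the unit ball, then $\sigma_n=n\omega_n$. The preprint version of \cite{ACPS0} has $\omega_n/n$ in place of $\sigma_n$, which comes from a misprinted factor in the passage to polar coordinates.}

Two-sided bounds for $sJ_s(u)$ as $s\to0^+$ were found in \cite{CMSV}. Formula \eqref{MS} is due to Alberico, Cianchi, Pick and Slav\'ikov\'a \cite{ACPS0}. They proved it for all $u\in\bigcup_{s\in(0,1)}V^{s,A}_d(\rn)$ when $A$ satisfies the global $\Delta_2$-condition, namely $A(2t)\le cA(t)$ for all $t\geq0$. They also gave a counterexample for Young functions equal to $e^{-1/t^\gamma}$ near zero, with $\gamma>1$. The magnetic version in \cite{MSV} and the weak-type version in \cite{KMS} again assume the global $\Delta_2$-condition. Growth conditions have been removed at the endpoint $s\to1^-$, see \cite{ACPS1,FS2}, but we know of no positive result without them at the endpoint $s\to0^+$.

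Our first theorem determines all Young functions for which \eqref{MS} holds. We say that $A$ satisfies the \emph{$\Delta_2$-condition near zero} if there exist $c,t_0>0$ such that
\begin{equation}\label{delta0}
A(2t)\le cA(t)\qquad\text{for $0\le t\le t_0$.}
\end{equation}

\begin{theorem}\label{T:char}
Let $n\in\N$ and let $A$ be a Young function. The following are equivalent.
\begin{enumerate}
\item[(i)] Formula \eqref{MS} holds for every $u\in\bigcup_{s\in(0,1)}V^{s,A}_d(\rn)$.
\item[(ii)] The limit $\lim_{s\to0^+}sJ_s(u)$ exists in $[0,\infty]$ for every $u\in\bigcup_{s\in(0,1)}V^{s,A}_d(\rn)$.
\item[(iii)] $A$ satisfies the $\Delta_2$-condition near zero.
\end{enumerate}
\end{theorem}

Thus the growth of $A$ at infinity plays no role. For instance, \eqref{MS} holds for $A(t)=e^{t^\gamma}-1$ with $\gamma\ge1$, and for every Young function which vanishes near zero.

When \eqref{delta0} fails, the only obstruction to \eqref{MS} is the interaction between small positive and small negative values of $u$. To quantify it, let $u_\pm=\max\{\pm u,0\}$, and denote by $\phi^*(r)=\inf\{t\ge0:|\{|\phi|>t\}|\le r\}$ the decreasing rearrangement of a function $\phi$.

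\begin{theorem}\label{T:all}
Let $n\in\N$, let $A$ be any Young function, and let $u\in\bigcup_{s\in(0,1)}V^{s,A}_d(\rn)$. Then formula \eqref{MS} holds provided that
\begin{equation}\label{cond}
\int_1^\infty\oA\big(u_+^*(r)+u_-^*(r)\big)\,dr<\infty.
\end{equation}
Moreover, it holds in each of the following cases:
\begin{enumerate}
\item[(a)] one of the sets $\{u>0\}$ and $\{u<0\}$ has finite measure, for instance $u\ge0$;
\item[(b)] $\int_{\rn}\oA(2|u|)\,dx<\infty$.
\end{enumerate}
\end{theorem}

The function $\oA(2t)$ in (b) is optimal for each Young function not covered by Theorem \ref{T:char}.

\begin{theorem}\label{T:counter}
Let $n\in\N$ and let $A$ be a Young function which does not satisfy the $\Delta_2$-condition near zero. Let $B:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\lim_{t\to0^+}B(t)/\oA(2t)=0$. Then there exists $u\in C^\infty(\rn)$ such that $\lambda u\in V^{s,A}_d(\rn)$ for all $\lambda>0$ and $s\in(0,1)$,
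\begin{equation}\label{c1}
\int_{\rn}B(|u|)\,dx<\infty,\qquad \int_{\rn}A(\lambda|u|)\,dx<\infty\quad\text{for every $\lambda\in(0,2)$,}
\end{equation}
and
\begin{equation}\label{c2}
\liminf_{s\to0^+}sJ_s(u)=2\sigma_n\int_{\rn}\oA(|u|)\,dx<\infty=\limsup_{s\to0^+}sJ_s(u).
\end{equation}
\end{theorem}

Condition \eqref{cond} is also sharp for each single pair of rearrangements, up to a factor arbitrarily close to $1$ in the argument of $\oA$. For a non-increasing function $w:(0,\infty)\to[0,\infty)$, put
$$
\theta(w)=\inf\left\{\lambda>0:\int_1^\infty\oA\left(\frac{w(r)}\lambda\right)dr<\infty\right\}.
$$
Then \eqref{cond} holds if $\theta(u_+^*+u_-^*)<1$, and fails if $\theta(u_+^*+u_-^*)>1$.

\begin{theorem}\label{T:profile}
Let $n\in\N$ and let $A$ be a Young function. Let $f,g:(0,\infty)\to[0,\infty)$ be non-increasing functions which tend to $0$ at infinity and satisfy $0<\theta(f+g)<\infty$. Then there exists $u\in C^\infty(\rn)$ such that $u_+^*\le f$, $u_-^*\le g$, $\lambda u\in V^{s,A}_d(\rn)$ for all $\lambda>0$ and $s\in(0,1)$, and
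\begin{equation}\label{p1}
\lim_{s\to0^+}sJ_s(u/\lambda)=\infty\qquad\text{whenever $0<\lambda<\theta(f+g)$.}
\end{equation}
\end{theorem}

We do not classify the borderline pairs, those with $\theta(f+g)=1$ and $\int_1^\infty\oA(f+g)\,dr=\infty$. Theorem \ref{T:counter} shows that \eqref{MS} can fail there. The borderline is immaterial for the Luxemburg functionals
\begin{align*}
|u|_{s,A}&=\inf\{\lambda>0:sJ_s(u/\lambda)\le1\},\\
\|u\|_{\oA}&=\inf\Big\{\lambda>0:2\sigma_n\int_{\rn}\oA(|u|/\lambda)\,dx\le1\Big\},
\end{align*}
for which the following dichotomy holds.

\begin{theorem}\label{T:norm}
Let $n\in\N$ and let $A$ be any Young function. If $u$ decays and $|u|_{s,A}<\infty$ for some $s\in(0,1)$, then
\begin{equation}\label{n1}
\|u\|_{\oA}\le\liminf_{s\to0^+}|u|_{s,A}\le\limsup_{s\to0^+}|u|_{s,A}\le\max\big\{\|u\|_{\oA},\,\theta(u_+^*+u_-^*)\big\}\le2\|u\|_{\oA}.
\end{equation}
If $A$ satisfies the $\Delta_2$-condition near zero, then $\lim_{s\to0^+}|u|_{s,A}=\|u\|_{\oA}$ for every such $u$. Otherwise, there exists a smooth decaying function $u$ with $\|u\|_{\oA}=1$ and $\lim_{s\to0^+}|u|_{s,A}=2$.
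\end{theorem}

Finally, the decay of $u$ need not be assumed if $A$ vanishes only at $0$.

\begin{theorem}\label{T:nodecay}
Let $n\in\N$ and let $A$ be a Young function which is positive on $(0,\infty)$ and satisfies the $\Delta_2$-condition near zero. If $u:\rn\to\R$ is measurable and $J_s(u)<\infty$ for some $s\in(0,1)$, then
\begin{equation}\label{d1}
\lim_{s\to0^+}sJ_s(u)=2\sigma_n\inf_{c\in\R}\int_{\rn}\oA(|u-c|)\,dx.
\end{equation}
\end{theorem}

For power-type energies, the admissible kernels in the Maz'ya-Shaposhnikova formula are characterized in \cite{DDGP1,DDGP2}, and localized energies of non-decaying functions are studied in \cite{DFP,P}. A condition like (b), namely $\int_{\rn}A(2|u|)\,dx<\infty$, is used in \cite{FS2} to control long-range interactions as $s\to1^-$.

\section{Proof of Theorem \ref{T:all}}

The proofs in \cite{MS,ACPS0} rest on Hardy inequalities and split $\rn\times\rn$ according to the sizes of $|x|$ and $|y|$. We split it according to the sizes of $|u(x)|$ and $|u(y)|$ instead. We use the familiar fact, central to \cite{DDGP1,P}, that the mass of the normalized kernel escapes to infinity. Large values of $u$ are handled by Lemma \ref{L:large}, and small ones by Lemma \ref{L:rearr}.

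The function $\oA$ is a Young function, and the monotonicity of $A(t)/t$ gives
\begin{equation}\label{AA}
A(t/2)\le\oA(t)\le A(t),\qquad \oA(\kappa t)\ge\oA(t)+A(t)\log\kappa\qquad\text{for $t\ge0$, $\kappa\ge1$.}
\end{equation}
In particular, $A$ satisfies the $\Delta_2$-condition near zero if and only if $\oA$ does. By polar coordinates and a change of variables, for $t\ge0$ and $\rho>0$,
\begin{equation}\label{polar}
s\int_{\{|h|>\rho\}}A\left(\frac t{|h|^s}\right)\frac{dh}{|h|^n}=\sigma_n\oA(t\rho^{-s}),
\end{equation}
\begin{equation}\label{polar2}
(1-s)\int_{\{|h|<\rho\}}A\big(t|h|^{1-s}\big)\frac{dh}{|h|^n}=\sigma_n\oA(t\rho^{1-s}).
\end{equation}
If $u$ decays, then $|\{|u|>t\}|\to0$ as $t\to\infty$, and the functions $u_\pm^*$ are finite on $(0,\infty)$ and tend to $0$ at infinity.

The first lemma is an elementary instance of the gain of integrability in fractional Orlicz-Sobolev spaces. Optimal embeddings are in \cite{ACPS2}, and a related local statement is in \cite{FS2}.

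\begin{lemma}\label{L:large}
Assume that $u$ decays and $J_{s_0}(\mu u)<\infty$ for some $s_0\in(0,1)$ and $\mu>0$. Then
$$\int_{\{|u|>\varepsilon\}}A(K|u|)\,dx<\infty\qquad\text{for all $K,\varepsilon>0$.}$$
\end{lemma}

\begin{proof}
Choose $r>0$ with $\mu r^{-s_0}\ge2K$, and then $M>0$ with $|\{|u|>M\}|\le\omega_nr^n/2$. If $|u(x)|>2M$, the set of those $y$ with $|x-y|<r$ and $|u(y)|\le M$ has measure at least $\omega_nr^n/2$. On this set $\mu|u(x)-u(y)||x-y|^{-s_0}\ge K|u(x)|$. Hence
$$J_{s_0}(\mu u)\ge\frac{\omega_n}2\int_{\{|u|>2M\}}A(K|u|)\,dx.$$
On the set $\{\varepsilon<|u|\le2M\}$, which has finite measure, $A(K|u|)$ is bounded.
\end{proof}

The second lemma follows from the Hardy-Littlewood-P\'olya majorization principle, see \cite[Chapter 2]{BS}. We include the argument.

\begin{lemma}\label{L:rearr}
If $v$ decays and $h\in\rn$, then
$$\int_{\rn}A(|v(x+h)-v(x)|)\,dx\le2\int_0^\infty A(v_+^*+v_-^*)\,dr.$$
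\end{lemma}

\begin{proof}
Let $\phi,\psi\ge0$ and $c\ge0$. For every set $G$ of finite measure contained in $\{\phi+\psi>c\}$,
$$\int_G(\phi+\psi-c)\,dx\le\int_0^{|G|}(\phi^*+\psi^*-c)\,dr\le\int_0^\infty(\phi^*+\psi^*-c)_+\,dr.$$
Thus $\int_{\rn}(\phi+\psi-c)_+\,dx\le\int_0^\infty(\phi^*+\psi^*-c)_+\,dr$. Since $A(t)=\int_{[0,\infty)}(t-c)_+\,d\nu(c)$ for some nonnegative measure $\nu$, we get
$$\int_{\rn}A(\phi+\psi)\,dx\le\int_0^\infty A(\phi^*+\psi^*)\,dr.$$
Apply this to both terms on the right-hand side of the pointwise inequality
$$A(|v(x+h)-v(x)|)\le A\big(v_+(x+h)+v_-(x)\big)+A\big(v_-(x+h)+v_+(x)\big).\qedhere$$
\end{proof}

We prove slightly more than Theorem \ref{T:all}, with a view to Theorem \ref{T:norm}.

\begin{proposition}\label{P:main}
Let $A$ be any Young function and assume that $u$ decays. Then
\begin{equation}\label{lower}
\liminf_{s\to0^+}sJ_s(u)\ge2\sigma_n\int_{\rn}\oA(|u|)\,dx.
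\end{equation}
Assume in addition that, for some $s_0\in(0,1)$,
$$J_{s_0}(\mu u)<\infty\qquad\text{and}\qquad\int_1^\infty\oA\big(\kappa(u_+^*+u_-^*)\big)\,dr<\infty,$$
where either $\mu=\kappa=1$, or $0<\mu\le1<\kappa$. Then \eqref{MS} holds.
\end{proposition}

\begin{proof}
We begin with \eqref{lower}. Let $0<\varepsilon<\delta<M$, $G=\{\delta<|u|\le M\}$ and $F=\{|u|>\varepsilon\}$. These sets have finite measure and $G\subset F$. For $x\in G$, equation \eqref{polar} gives
$$
s\int_{\{y\notin F,\,|x-y|>1\}}A\left(\frac{|u(x)|-\varepsilon}{|x-y|^s}\right)\frac{dy}{|x-y|^n}\ge\sigma_n\oA(|u(x)|-\varepsilon)-s|F|A(M).
$$
The sets $G\times F^c$ and $F^c\times G$ are disjoint and contribute equally to $J_s(u)$. On the former, $|u(x)-u(y)|\ge|u(x)|-\varepsilon$. Therefore
$$sJ_s(u)\ge2\sigma_n\int_G\oA(|u|-\varepsilon)\,dx-2s|G||F|A(M).$$
Let $s\to0^+$, then $\varepsilon\to0^+$, and finally $\delta\to0^+$ and $M\to\infty$. Monotone convergence yields \eqref{lower}.

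We turn to the upper bound. Put $\rho=\mu^{2/s_0}\le1$ and $w=u_+^*+u_-^*$. In both cases of the statement, $\rho^{-s}\le\kappa$ for all small $s$. We only consider such $s$, and we also require $s\le s_0/2$. Fix $0<\varepsilon<\delta$, and let $E=\{|u|>\delta\}$ and $F=\{|u|>\varepsilon\}$. Every pair $(x,y)$ belongs to one of the sets $F\times F$, $E\times F^c$, $F^c\times E$, $E^c\times E^c$. Hence
$$sJ_s(u)\le I_0+I_1+2I_2+I_3,$$
where $I_0$ is the contribution to $sJ_s(u)$ of the pairs with $|x-y|<\rho$, and $I_1$, $I_2$, $I_3$ are the contributions of the pairs with $|x-y|\ge\rho$ in $F\times F$, $E\times F^c$ and $E^c\times E^c$, respectively.

If $|x-y|<\rho$, then $|x-y|^{-s}\le\mu|x-y|^{-s_0}$. Thus
\begin{equation}\label{I0}
I_0\le sJ_{s_0}(\mu u)\to0\qquad\text{as $s\to0^+$.}
\end{equation}
If $|x-y|\ge\rho$, then $|x-y|^{-s}\le1/\rho$. Since $A(t+\tau)\le A(2t)+A(2\tau)$, Lemma \ref{L:large} gives
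\begin{equation}\label{I1}
I_1\le2s\rho^{-n}|F|\int_FA(2|u|/\rho)\,dx\to0\qquad\text{as $s\to0^+$.}
\end{equation}
By \eqref{polar},
\begin{equation}\label{I2}
I_2\le\sigma_n\int_E\oA\big((|u|+\varepsilon)\rho^{-s}\big)\,dx.
\end{equation}
The last integrand does not exceed $A(2|u|/\rho)$, which is integrable on $E$ by Lemma \ref{L:large}.

To estimate $I_3$, let $v=u\chi_{E^c}$. Then $v_+^*+v_-^*\le\min\{w,2\delta\}$. Lemma \ref{L:rearr}, applied to $|h|^{-s}v$, and equation \eqref{polar} give
\begin{align}\label{I3}
I_3&\le s\int_{\{|h|\ge\rho\}}\int_{\rn}A\left(\frac{|v(x+h)-v(x)|}{|h|^s}\right)dx\,\frac{dh}{|h|^n}\\
&\le2\sigma_n\int_0^\infty\oA\big(\rho^{-s}(v_+^*+v_-^*)\big)\,dr\le2\sigma_n\int_0^\infty\oA\big(\kappa\min\{w,2\delta\}\big)\,dr.\nonumber
\end{align}
Combine \eqref{I0}--\eqref{I3}, and let $s\to0^+$ and then $\varepsilon\to0^+$. Dominated convergence in \eqref{I2} shows that
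$$\limsup_{s\to0^+}sJ_s(u)\le2\sigma_n\int_E\oA(|u|)\,dx+2\sigma_n\int_0^\infty\oA\big(\kappa\min\{w,2\delta\}\big)\,dr.$$
The last integral is finite by assumption, so it tends to $0$ as $\delta\to0^+$ by dominated convergence. Together with \eqref{lower}, this proves \eqref{MS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
The first assertion is Proposition \ref{P:main} with $\mu=\kappa=1$. In case (a) we may assume, by \eqref{lower}, that $\int_{\rn}\oA(|u|)\,dx<\infty$. One of the functions $u_\pm^*$ vanishes for large $r$, and both are bounded on $[1,\infty)$, so \eqref{cond} holds. In case (b), condition \eqref{cond} follows from
\begin{equation}\label{two}
\int_0^\infty\oA(u_+^*+u_-^*)\,dr\le\int_0^\infty\big(\oA(2u_+^*)+\oA(2u_-^*)\big)\,dr=\int_{\rn}\oA(2|u|)\,dx.\qedhere
\end{equation}
\end{proof}

\section{Proofs of Theorems \ref{T:counter} and \ref{T:profile}}

The counterexample in \cite{ACPS0} is positive on a half-space and negative on the opposite one. To reach every Young function, we interlace the two signs periodically inside large cubes. Opposite values then meet with positive density at all scales between the period and the side of the cube. The cubes are assembled by the classical gliding hump method, which is applied to a related problem in \cite{DDGP2}.

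Fix $\phi^+,\phi^-\in C^\infty_c((0,1)^n)$ with disjoint supports and values in $[0,1]$, and constants $\gamma>0$ and $\Lambda\ge1$, such that $|\{\phi^\pm=1\}|\ge\gamma$ and $|\nabla\phi^\pm|\le\Lambda$. Let $a,b\ge0$, $\ell\ge1$ and $L=N\ell$ with $N\in\N$. A \emph{block} with heights $a,b$, period $\ell$ and side $L$ is a translate of
$$v(x)=\sum_{z\in\{0,\dots,N-1\}^n}\big(a\phi^+-b\phi^-\big)\Big(\frac x\ell-z\Big).$$
It is supported in an open cube of side $L$, which is divided into $N^n$ cells of side $\ell$.

\begin{lemma}\label{L:block}
Let $v_k$, $k\ge1$, be blocks with heights $a_k,b_k$, periods $\ell_k$ and sides $L_k$, whose cubes $Q_k$ are pairwise disjoint. Let $w_k=a_k+b_k$ and $u=\sum_kv_k$. Then, for every $s\in(0,1)$,
\begin{equation}\label{up}
sJ_s(u)\le\frac{2\sigma_n}{1-s}\sum_kL_k^n\,\oA\big(2w_k(\Lambda/\ell_k)^s\big),
\end{equation}
and, with $c_0=n\gamma^2(2\sqrt n)^{-n}$,
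\begin{equation}\label{low}
sJ_s(u)\ge c_0\sum_kL_k^n\Big[\oA\big(w_k(\sqrt n\,\ell_k)^{-s}\big)-\oA\big(w_kL_k^{-s}\big)\Big]_+.
\end{equation}
If $w_k\to0$, $\ell_k\to\infty$ and $\sum_kL_k^n\oA(\mu w_k)<\infty$ for some $\mu>0$, then $\lambda u\in V^{s,A}_d(\rn)$ for all $\lambda>0$ and $s\in(0,1)$.
\end{lemma}

\begin{proof}
Consider first a single block $v$, and drop the index $k$. For each $h$, the difference $v(x+h)-v(x)$ vanishes outside a set of measure $2L^n$, and its modulus is at most $w\min\{1,\Lambda|h|/\ell\}$. By \eqref{polar} and \eqref{polar2} with $\rho=\ell/\Lambda$,
\begin{equation}\label{single}
J_s(v)\le2\sigma_nL^n\Big(\frac1s+\frac1{1-s}\Big)\oA\big(w(\Lambda/\ell)^s\big).
\end{equation}
For given $x$ and $y$, at most two of the differences $v_k(x)-v_k(y)$ are nonzero. Hence $J_s(u)\le\sum_kJ_s(2v_k)$, and \eqref{up} follows. The last assertion follows from \eqref{up} applied to $\lambda u$, because $2\lambda(\Lambda/\ell_k)^s\le\mu$ for large $k$.

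It suffices to prove \eqref{low} block by block, integrating over $Q\times Q$, and we may assume that $L\ge\sqrt n\,\ell$. Let $Q^\pm$ be the subset of $Q$ where one of the copies of $\phi^\pm$ equals $1$. Each of these sets fills a fraction at least $\gamma$ of every cell, and $v(x)-v(y)=w$ on $Q^+\times Q^-$.

Let $x\in Q^+$ and $\sqrt n\,\ell\le r\le L$, and put $j=\lfloor r/(\sqrt n\,\ell)\rfloor$. Then $1\le j\le N$, so $x$ lies in a subcube of $Q$ made of $j^n$ cells. Its diameter is at most $r$. Therefore
$$m(r):=|\{y\in Q^-:|x-y|\le r\}|\ge\gamma(j\ell)^n\ge\gamma(2\sqrt n)^{-n}r^n.$$
Since $|x-y|^{-n}=n\int_{|x-y|}^\infty r^{-n-1}dr$ and $A$ is non-decreasing,
\begin{align*}
s\int_{Q^-}A\left(\frac w{|x-y|^s}\right)\frac{dy}{|x-y|^n}&\ge ns\int_{\sqrt n\,\ell}^LA(wr^{-s})\,m(r)\,\frac{dr}{r^{n+1}}\\
&\ge n\gamma(2\sqrt n)^{-n}\Big[\oA\big(w(\sqrt n\,\ell)^{-s}\big)-\oA(wL^{-s})\Big].
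\end{align*}
Integration over $Q^+$, whose measure is at least $\gamma L^n$, concludes the proof.
\end{proof}

Below, the cubes $Q_k$ are placed one after another along a coordinate axis. The sum $\sum_kv_k$ is then locally finite, and hence smooth. The next lemma selects the heights for Theorem \ref{T:counter}.

\begin{lemma}\label{L:select}
Assume that $A$ does not satisfy the $\Delta_2$-condition near zero, and let $M\ge1$. For all large $P$ there exist numbers $w(P)>0$, with $w(P)\to0$ as $P\to\infty$, such that $w=w(P)$ satisfies
\begin{equation}\label{sel}
\oA(we^{-1/P})\ge\frac{\oA(w)}e,\qquad\oA(we^{-M/P})\le\frac{\oA(w)}{1+M}.
\end{equation}
\end{lemma}

\begin{proof}
The assumption forces $A>0$ on $(0,\infty)$. The function
$$p(t)=\frac{A(t)}{\oA(t)}=\frac{t\oA{}'(t)}{\oA(t)}$$
is continuous on $(0,1]$. It is unbounded there, since $p\le C$ would give $\oA(2t)\le2^C\oA(t)$ for $t\le1/2$. For $P>p(1)$, let $t_P$ be the largest $t\in(0,1]$ with $p(t)\ge P$. Then $p(t_P)=P$, $p\le P$ on $[t_P,1]$, and $t_P\to0$ as $P\to\infty$.

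Put $w=t_Pe^{M/P}$. Then $w\to0$, so $w\le1$ for large $P$. Integrating $p(t)/t\le P/t$ over $[we^{-1/P},w]\subset[t_P,1]$ gives the first inequality in \eqref{sel}. The second one follows from \eqref{AA}, since
$$\oA(w)\ge\oA(t_P)+A(t_P)M/P=(1+M)\oA(t_P).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
We construct inductively numbers $\tau_k$ and blocks $v_k$ with heights $a_k=b_k=w_k/2$. Let $\tau_0=1$, suppose that $v_1,\dots,v_{k-1}$ have been chosen, and let $U_k$ be their sum, with $U_1=0$. Theorem \ref{T:all} applies to every multiple of $U_k$. So we can pick a positive number $\tau_k\le\min\{\tau_{k-1},\frac1{k+1}\}$ such that
\begin{equation}\label{tau}
\tau_kJ_{\tau_k}\big((1+\tfrac1k)U_k\big)\le2\sigma_n\int_{\rn}\oA\big((1+\tfrac1k)|U_k|\big)\,dx+\frac1k.
\end{equation}
Next choose $\ell_k$ so large that
\begin{equation}\label{ell}
(\Lambda/\ell_k)^{\tau_k}\le\frac1{4(k+1)}.
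\end{equation}
In particular, $\ell_k>4(k+1)$. Apply Lemma \ref{L:select} with $M=M_k=3k2^k$, and put $w_k=w(P_k)$. We take $P_k$ so large that
$$
w_k\le\frac1k,\qquad e^{-M_k/P_k}\ge\frac k{k+1},\qquad s_k:=\frac1{P_k\log(\sqrt n\,\ell_k)}<\frac1k,\qquad \frac{B(w_k/2)}{\oA(w_k)}\le\frac{2^{-k}}{2k},
$$
and that there is an integer multiple $L_k$ of $\ell_k$ with
\begin{equation}\label{L}
L_k\ge(\sqrt n\,\ell_k)^{M_k},\qquad k\le L_k^n\,\oA(w_k)\le2k.
\end{equation}
The last requirement can be met because $0<\oA(w(P))\to0$ as $P\to\infty$. This defines $v_k$. Let $u=\sum_kv_k$.

By these choices and by \eqref{sel},
\begin{equation}\label{small}
L_k^nB(w_k/2)\le2^{-k},\qquad L_k^n\,\oA\Big(\frac k{k+1}w_k\Big)\le\frac{2k}{1+M_k}\le2^{-k}.
\end{equation}
In particular, $L_k^n\oA(w_k/2)\le2^{-k}$. By Lemma \ref{L:block}, $\lambda u\in V^{s,A}_d(\rn)$ for all $\lambda$ and $s$. Since $|v_k|\le w_k/2$ and $B(0)=0$, the bounds \eqref{small} show that $B(|u|)$ is integrable, and so is $\oA(\lambda|u|)$ for every $\lambda<2$. By the second part of \eqref{AA}, this proves \eqref{c1}.

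We have $(\sqrt n\,\ell_k)^{-s_k}=e^{-1/P_k}$ and $L_k^{-s_k}\le e^{-M_k/P_k}$. Hence \eqref{low}, \eqref{sel} and \eqref{L} give
$$s_kJ_{s_k}(u)\ge c_0L_k^n\,\oA(w_k)\Big(\frac1e-\frac1{1+M_k}\Big)\ge\frac{c_0k}5.$$
Thus $\limsup_{s\to0^+}sJ_s(u)=\infty$.

It remains to compute the lower limit. If $j\ge k$, then $\tau_j\le\tau_k\le\frac12$, and \eqref{ell} implies that $2(k+1)(\Lambda/\ell_j)^{\tau_k}\le\frac12$. By \eqref{up},
$$\tau_kJ_{\tau_k}\big((k+1)(u-U_k)\big)\le4\sigma_n\sum_{j\ge k}L_j^n\,\oA(w_j/2)\le8\sigma_n2^{-k}.$$
The function $u$ is a convex combination of $(1+\frac1k)U_k$ and $(k+1)(u-U_k)$, and $|U_k|\le|u|$. The convexity of $J_s$ and \eqref{tau} therefore yield
$$\tau_kJ_{\tau_k}(u)\le2\sigma_n\int_{\rn}\oA\big((1+\tfrac1k)|u|\big)\,dx+\frac1k+8\sigma_n2^{-k}.$$
Since $\oA(\frac32|u|)$ is integrable, the right-hand side converges to $2\sigma_n\int_{\rn}\oA(|u|)\,dx$ as $k\to\infty$. In view of \eqref{lower}, this proves \eqref{c2}.
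\end{proof}

\begin{proof}[Proof of Theorem \ref{T:profile}]
Write $\theta=\theta(f+g)$. For $k\ge1$ put
$$L_k=2^k,\qquad r_k=2^{n(k+1)},\qquad a_k=f(r_k),\qquad b_k=g(r_k),\qquad w_k=a_k+b_k.$$
Since $f+g$ is non-increasing, the series $\sum_kL_k^n\oA(w_k/\lambda)$ converges if $\lambda>\theta$ and diverges if $\lambda<\theta$. Fix numbers $\lambda_j\in(0,\theta)$ with $\lambda_j\to\theta$. Choose integers $k_1<k_2<\cdots$ such that $k_j\ge j^3$ and
\begin{equation}\label{group}
\sum_{k_j\le k<k_{j+1}}L_k^n\,\oA(w_k/\lambda_j)\ge j.
\end{equation}
For $k_j\le k<k_{j+1}$ let $\ell_k=2^j$, which divides $L_k$. Let $v_k$ be the corresponding blocks, and let $u=\sum_{k\ge k_1}v_k$. By Lemma \ref{L:block}, $\lambda u\in V^{s,A}_d(\rn)$ for all $\lambda$ and $s$.

Given $r>0$, the set $\{u>f(r)\}$ is contained in the union of those cubes $Q_k$ for which $r_k<r$. Since $\sum_{i\le k}L_i^n<r_k$, this union has measure at most $r$. Hence $u_+^*(r)\le f(r)$. Likewise, $u_-^*\le g$.

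Fix $\lambda\in(0,\theta)$. Let $(j+1)^{-2}\le s\le j^{-2}$ and $k_j\le k<k_{j+1}$. Then
$$(\sqrt n\,\ell_k)^{-s}\ge(\sqrt n\,2^j)^{-1/j^2},\qquad L_k^{-s}\le2^{-j^3/(j+1)^2}.$$
As $j\to\infty$, the first bound tends to $1$ and the second to $0$, whereas $\lambda/\lambda_j\to\lambda/\theta\in(0,1)$. So, for all large $j$, we have $(\sqrt n\,\ell_k)^{-s}\ge\lambda/\lambda_j$ and $L_k^{-s}\le\lambda/(2\lambda_j)$. Apply \eqref{low} to $u/\lambda$, and use \eqref{group} and the inequality $\oA(t/2)\le\oA(t)/2$. We obtain
$$sJ_s(u/\lambda)\ge c_0\sum_{k_j\le k<k_{j+1}}L_k^n\Big[\oA\Big(\frac{w_k}{\lambda_j}\Big)-\oA\Big(\frac{w_k}{2\lambda_j}\Big)\Big]\ge\frac{c_0j}2$$
for all large $j$ and all $s\in[(j+1)^{-2},j^{-2}]$. This proves \eqref{p1}.
\end{proof}

\begin{remark}
Young functions are sometimes allowed to take the value $\infty$. This adds no further case to the validity of \eqref{MS}. Suppose that $A$ is finite on $[0,t_\infty)$ and infinite on $(t_\infty,\infty)$, where $0<t_\infty<\infty$. Let $v$ be a block with $a=b=\frac34t_\infty$. Then $\oA(|v|)$ is integrable, and $J_{1/2}(v)<\infty$ by \eqref{single} if $\ell$ is large. On the other hand, $|v(x)-v(y)|=\frac32t_\infty$ on the bounded set $Q^+\times Q^-$, so $J_s(v)=\infty$ for all small $s$.
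\end{remark}

\section{Proofs of Theorems \ref{T:char}, \ref{T:norm} and \ref{T:nodecay}}

We first record a consequence of \eqref{delta0}. If $A$ satisfies the $\Delta_2$-condition near zero, $u$ decays and $\oA(|u|/\lambda)$ is integrable for some $\lambda>0$, then
\begin{equation}\label{theta0}
\theta(u_+^*+u_-^*)=0.
\end{equation}
Indeed, the functions $u_\pm^*$ are bounded on $[1,\infty)$ and tend to $0$ at infinity. Iterating the $\Delta_2$-condition near zero for $\oA$ shows that $\int_1^\infty\oA(Ku_\pm^*)\,dr<\infty$ for every $K>0$, and \eqref{theta0} follows.

\begin{proof}[Proof of Theorem \ref{T:char}]
Clearly (i) implies (ii). By Theorem \ref{T:counter}, with $B=0$, (ii) implies (iii). Assume (iii), and let $u\in\bigcup_{s\in(0,1)}V^{s,A}_d(\rn)$. If $\int_{\rn}\oA(|u|)\,dx=\infty$, then \eqref{MS} follows from \eqref{lower}. Otherwise \eqref{theta0} holds, and Theorem \ref{T:all} applies.
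\end{proof}

\begin{proof}[Proof of Theorem \ref{T:norm}]
If $0<\lambda<\|u\|_{\oA}$, then \eqref{lower} shows that $sJ_s(u/\lambda)>1$ for small $s$. Hence $|u|_{s,A}\ge\lambda$ for these $s$, which gives the first inequality in \eqref{n1}.

Now let $\lambda>\max\{\|u\|_{\oA},\theta(u_+^*+u_-^*)\}$. Then $u/\lambda$ satisfies the assumptions of Proposition \ref{P:main} for some $\mu\le1<\kappa$. Thus
$$\lim_{s\to0^+}sJ_s(u/\lambda)=2\sigma_n\int_{\rn}\oA(|u|/\lambda)\,dx<1,$$
where the strict inequality follows from $\lambda>\|u\|_{\oA}$ and the convexity of $\oA$. Hence $|u|_{s,A}\le\lambda$ for small $s$, which gives the third inequality in \eqref{n1}. The last one follows from \eqref{two}, applied to $u/(2\lambda)$ with $\lambda>\|u\|_{\oA}$.

If $A$ satisfies the $\Delta_2$-condition near zero, then either $\|u\|_{\oA}=\infty$ or \eqref{theta0} holds. In both cases \eqref{n1} gives $|u|_{s,A}\to\|u\|_{\oA}$.

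Assume that $A$ does not satisfy this condition. For each $\kappa>1$, the ratio $\oA(\kappa t)/\oA(t)$ is then unbounded as $t\to0^+$. We use the classical construction of a function in an Orlicz class whose larger multiples all lie outside the class. Choose $t_k\searrow0$ with $\oA((1+\frac1k)t_k)\ge2^k\oA(t_k)$. Let $f$ equal $t_1,t_2,\dots$ on consecutive intervals, starting at $0$, of lengths $2^{-k}/(4\sigma_n\oA(t_k))$. These lengths are at least $1/(4\sigma_n\oA(2t_1))$, so the intervals exhaust $(0,\infty)$. Moreover,
$$4\sigma_n\int_0^\infty\oA(f)\,dr=1,\qquad\int_1^\infty\oA(\kappa f)\,dr=\infty\quad\text{for every $\kappa>1$.}$$
Thus $\theta(2f)=2$. The function $u$ given by Theorem \ref{T:profile} with $g=f$ satisfies $\|u\|_{\oA}\le1$ and $\liminf_{s\to0^+}|u|_{s,A}\ge2$. By \eqref{n1}, $\|u\|_{\oA}=1$ and $|u|_{s,A}\to2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nodecay}]
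Suppose first that $u-c$ decays for some $c\in\R$. Since $\oA$ is positive on $(0,\infty)$, the function $\oA(|u-c'|)$ is not integrable for any $c'\ne c$. Hence \eqref{d1} follows from Theorem \ref{T:char} applied to $u-c$.

If $u-c$ decays for no $c$, the right-hand side of \eqref{d1} is infinite. It therefore suffices to show that, if $M=\liminf_{s\to0^+}sJ_s(u)$ is finite, then $u-c$ decays for some $c$. We claim that
\begin{equation}\label{levels}
\min\big\{|\{u<a\}|,\,|\{u>b\}|\big\}\le\frac{2^nM}{\sigma_n\oA(\frac{b-a}2)}\qquad\text{whenever $a<b$.}
\end{equation}
Put $d=\frac{b-a}2$, and let $m$ be any positive number smaller than the left-hand side. For large $R$, both $E_1=\{u<a\}\cap\{|x|<R\}$ and $E_2=\{u>b\}\cap\{|x|<R\}$ have measure at least $m$. For each $y$, the inequality $|u(x)-u(y)|\ge d$ holds either for all $x\in E_1$ or for all $x\in E_2$. Also, $|x-y|\le2|y|$ if $|x|<R<|y|$. By \eqref{polar},
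$$sJ_s(u)\ge sm\int_{\{|y|>R\}}A\left(\frac d{(2|y|)^s}\right)\frac{dy}{(2|y|)^n}=2^{-n}m\sigma_n\oA\big(d(2R)^{-s}\big).$$
Letting $s\to0^+$ proves \eqref{levels}.

Fix $a_0$ with $|\{u<a_0\}|>0$. Since $\oA(t)\to\infty$ as $t\to\infty$, inequality \eqref{levels} with $a=a_0$ shows that $|\{u>b\}|<\infty$ for large $b$. Symmetrically, $|\{u<a\}|<\infty$ for some $a$. Hence $c=\inf\{b:|\{u>b\}|<\infty\}$ is a real number. Let $t>0$. Then $|\{u>c+t\}|<\infty$ and $|\{u>c-t/2\}|=\infty$. By \eqref{levels}, the latter fact forces $|\{u<c-t\}|<\infty$. Thus $u-c$ decays.
\end{proof}

\end{document}
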